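\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\def\ep{\varepsilon}
\def\E{{\mathbb E}\,}
\def\F{{\mathcal F}}
\def\real{{\mathbb R}}
\def\zed{{\mathbb Z}}
\begin{document}
\title[Multilinear embedding of real order]
{Multilinear Embedding of Real Order:\\
Sharp Hardy-Littlewood-Sobolev Inequalities\\ for Conformal Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Beckner's conformally invariant multilinear Hardy-Littlewood-Sobolev
inequality is extended on the circle and the two-sphere from an integer to a
real number of variables, including zero and negative numbers.
The result is a sharp $L^p$ estimate for every finite moment of Gaussian
multiplicative chaos, and all extremals are determined.
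A sharp $L^{16/15}$ estimate is also obtained for every convex function of
the critical planar Ising magnetization.
\end{abstract}
\maketitle

Multilinear fractional integrals describe systems of interacting particles,
and conformal symmetry is usually what makes their sharp estimates accessible.
Lieb \cite{Lieb} solved the two-particle problem.
Beckner treated $m$ particles with pair interactions \cite[Theorem~6]{B95},
and later obtained sharp embeddings for the restriction of $m$ variables to the
diagonal \cite{B12}.
Each of these results can be read as a bound for an integer moment of a random
field.
For example, the dual form of \cite[Theorem~2]{B12} bounds the variance of a
product of $m$ independent Gaussian fields with Riesz covariances.
But the central quantities of statistical mechanics are often not integer
moments.
A quenched free energy is the expectation of a logarithm, and Liouville field
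theory is built from fractional and negative moments \cite{DKRV}.
Such quantities have no expansion with a positive multilinear kernel, so the
Brascamp-Lieb-Luttinger inequality \cite{BLL} does not apply to them.
The purpose of this paper is to show that in one and two dimensions the sharp
inequality survives when the number of particles becomes a real parameter.

Let $n=1$ or $2$, let $d\xi$ be normalized surface measure on $S^n$, and let
$|\xi-\eta|$ be chordal distance.
Let $X$ be the centered Gaussian field with covariance
$$L(\xi,\eta)=\ln\frac1{|\xi-\eta|}+c_n\ ,\qquad c_1=0\ ,\quad
c_2=\ln 2-\tfrac12\ ,$$
so that $\int L(\xi,\eta)\,d\eta=0$.
For $0<\gamma<\sqrt{2n}$, the normalized exponential of $X$ is a random
measure, Kahane's Gaussian multiplicative chaos \cite{Kahane}.
Write
$$Z(h)=Z_\gamma(h)=\int_{S^n}h(\xi)\,
e^{\gamma X(\xi)-\frac{\gamma^2}2\E X(\xi)^2}\,d\xi\ .$$
For a positive integer $m$,
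\begin{equation}\label{integer}
\E Z(h)^m=\int_{S^n\times\cdots\times S^n}\prod_{k=1}^m h(\xi_k)
\prod_{j<k}\Big(\frac{e^{c_n}}{|\xi_j-\xi_k|}\Big)^{\gamma^2}
d\xi_1\ldots d\xi_m\ ,
\end{equation}
which is Beckner's form.
The left side makes sense for every real exponent.
Define
$$N_s(h)=\big[\E Z(h)^s\big]^{1/s}\quad(s\ne0)\ ,\qquad
N_0(h)=\exp\E\ln Z(h)\ ,$$
and put $\|h\|_p=(\int h^p\,d\xi)^{1/p}$ for all $0<p<\infty$.

The positivity lost at non-integer order will be recovered from an elementary
lemma about signs.
Call a function $F$ on a box in $\real^m$ {\em directionally convex} if
\begin{equation}\label{dc}
F(y+a)+F(y-a)\le F(y+b)+F(y-b)
\end{equation}
whenever $y\pm b$ lie in the box and $|a|\le b$ in each coordinate.
Convex functions of one variable have this property.
So do $C^2$ functions whose second partial derivatives are all non-negative,
because the difference of the two sides of \eqref{dc} is an average of
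$(b-a)\cdot D^2F\,(b+a)$.

\begin{lem}\label{signs}
Let $(\ep_x)$ be a finite family of signs whose law is proportional to
$\exp\sum J_{xx'}\ep_x\ep_{x'}$ with all $J_{xx'}\ge0$.
Let $y,a_x,b_x\in\real^m$ with $|a_x|\le b_x$ in each coordinate, and let $F$
be directionally convex on the box with corners $y\pm\sum b_x$.
Then
$$\E F\Big(y+\sum\ep_xa_x\Big)\le\E F\Big(y+\sum\ep_xb_x\Big)\ .$$
Also $\E\ep_x\ep_{x'}\ge0$ for all $x,x'$.
\end{lem}

\begin{proof}
Write $e^{J\ep\ep'}=e^{-J}+2\sinh J\cdot{\bf 1}_{\ep=\ep'}$ and expand the
product over pairs.
This represents the law as a mixture, over partitions of the index set, of the
laws that assign one independent fair sign to each block.
The last assertion follows.
Fix a partition.
For each block $B$ one has $|\sum_Ba_x|\le\sum_Bb_x$.
Condition on the signs of the other blocks and use \eqref{dc} to replace
$\sum_Ba_x$ by $\sum_Bb_x$, one block at a time.
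\end{proof}

\begin{rems}
(1)~The expansion is the Fortuin-Kasteleyn representation in the form given
by Edwards and Sokal \cite{ES}.
(2)~It will be applied to the part of the field that is odd under a
reflection.
The splitting into even and odd parts is the device of Messager and
Miracle-Sol\'e \cite{MMS}.
It is well known that the signs of a lattice free field, given its modulus,
form an Ising model (see \cite{LW}).
(3)~Two-point symmetrization is used as in Baernstein and Taylor \cite{BT},
and is combined with conformal invariance by the competing symmetries method
of Carlen and Loss \cite{CL90}.
(4)~Apart from \cite{B95}, the closest earlier work is that of Morpurgo
\cite{Morpurgo}, who obtained sharp conformally invariant inequalities for
zeta functions at real arguments by rearranging path integrals (see also
\cite{BS}).
There the random object is a path rather than a field.
\end{rems}

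\begin{thm}[Hardy-Littlewood-Sobolev inequality of real order]\label{thm1}
Let $n\in\{1,2\}$, $0<\gamma<\sqrt{2n}$ and $-\infty<s<2n/\gamma^2$ with
$s\ne1$.
Define $p$ by
$$\frac1p=1-\frac{(s-1)\gamma^2}{2n}\ .$$
For $h\ge0$ with $0<\|h\|_p<\infty$,
\begin{align}
N_s(h)&\le C_s\,\|h\|_p\qquad\text{if }s>1\ ,\label{main1}\\
N_s(h)&\ge C_s\,\|h\|_p\qquad\text{if }s<1\ ,\label{main2}
\end{align}
where $C_s=N_s(1)$.
Equality holds if and only if, almost everywhere,
\begin{equation}\label{extremal}
h(\xi)=A\,(1-a\cdot\xi)^{-n/p}\ ,\qquad A>0\ ,\quad a\in\real^{n+1}\ ,\quad
|a|<1\ .
\end{equation}
On the circle, with the limiting value understood at $s=0$,
\begin{equation}\label{FB}
C_s=\frac{\Gamma(1-s\gamma^2/2)^{1/s}}{\Gamma(1-\gamma^2/2)}\ .
\end{equation}
\end{thm}

\begin{thm}[several species]\label{thm2}
Let $n\in\{1,2\}$ and $0<\gamma_k<\sqrt{2n}$ for $k=1,\ldots,m$.
Suppose either that every $s_k<0$, or that every $s_k\ge1$ and
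$(\sum s_k)\max\gamma_k^2<2n$.
Put
$$\beta=\sum s_k\gamma_k\ ,\qquad
\frac1{p_k}=1-\frac{\gamma_k(\beta-\gamma_k)}{2n}\ .$$
For $h_k\ge0$ with $0<\|h_k\|_{p_k}<\infty$,
\begin{equation}\label{multi}
\E\prod_{k=1}^mZ_{\gamma_k}(h_k)^{s_k}\le
C\prod_{k=1}^m\|h_k\|_{p_k}^{s_k}\ ,\qquad
C=\E\prod_{k=1}^mZ_{\gamma_k}(1)^{s_k}<\infty\ .
\end{equation}
Equality holds for $h_k=A_k(1-a\cdot\xi)^{-n/p_k}$ with a common $a$.
\end{thm}

\begin{rems}
(1)~Formula \eqref{FB} for the constant function was conjectured by Fyodorov
and Bouchaud \cite{FB} and proved by Remy \cite[Theorem~1.1]{Remy}.
It is quoted here.
Theorem~\ref{thm1} shows that it gives the best constant in a functional
inequality.
(2)~By \eqref{integer}, the case $s=2$ of \eqref{main1} is Lieb's inequality
and the cases $s=3,4,\ldots$ are Beckner's.
On $S^2$ the constant is left as a moment of the total mass.
For $s=3$ it is evaluated in \cite{GM}.
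(3)~The exponent is optimal.
Letting $|a|\to1$ in \eqref{extremal} shows that \eqref{main1} fails with any
constant for a smaller exponent, and \eqref{main2} for a larger one.
(4)~For $s>1$ or $s<0$, every measurable set $B$ satisfies
$\E Z({\bf 1}_B)^s\le C_s^s|B|^{s/p}$.
Thus the multifractal scaling law for small balls is an upper bound for all
sets.
(5)~Put $s=\kappa/\gamma^2$ on $S^2$, with $0<\kappa<4$, and let
$\gamma\to0$.
Laplace's method formally turns \eqref{main1} into
$$\ln\int he^\phi\,d\xi\le\ln\|h\|_{4/(4-\kappa)}
+\frac1\kappa\int|\nabla\phi|^2\,d\xi\ ,\qquad\int\phi\,d\xi=0\ ,$$
which by duality is Onofri's inequality \cite{Onofri}.
This limit is mentioned only for orientation.
\end{rems}

Three standard facts about subcritical chaos will be used (see \cite{BP},
\cite{RV}, \cite{Shamov}).
\begin{itemize}
\item[(A)] The chaos is a measurable function of the field, is independent of
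the regularization, and satisfies $\E Z(h)=\int h\,d\xi$.
It is compatible with smooth changes of variable.
Translating $X$ by a smooth function $\phi$ of mean zero multiplies it by
$e^{\gamma\phi}$.
If $V$ is a continuous field, jointly Gaussian with $X$, and $X+V$ has
covariance $L+R$ with $R$ continuous, then the chaos of $X+V$ is
$\exp(\gamma V(\xi)-\frac{\gamma^2}2R(\xi,\xi))$ times that of $X$.
For $u,w\ge0$,
$$\E Z(u)Z(w)=\iint u(\xi)w(\eta)e^{\gamma^2L(\xi,\eta)}\,d\xi\,d\eta\ .$$
\item[(B)] $\E Z(1)^r<\infty$ for all real $r<2n/\gamma^2$.
\item[(C)] Let $L_\delta$ be bounded covariance kernels on a compact set
$T\subset S^n$, with $|L_\delta|\le L+C$ and $L_\delta\to L$ almost
everywhere.
Let $Z_{\gamma,\delta}$ be the normalized exponentials of the corresponding
Gaussian fields.
Then $\sup_\delta\E Z_{\gamma,\delta}({\bf 1}_T)^r<\infty$ for
$1<r<2n/\gamma^2$.
The fields can be coupled so that $Z_{\gamma,\delta}(h)\to Z_\gamma(h)$ in
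probability for every subcritical $\gamma$ and every bounded $h$ supported
in $T$.
\end{itemize}
The moment bound in (C) follows from (B) and Kahane's convexity inequality.
For the convergence, note that $L_\delta\to L$ in Hilbert-Schmidt norm, so the
square roots of these operators converge in norm.
Apply the square roots to a single white noise.
Shamov's approximation theorem \cite{Shamov} then applies: its hypotheses are
strong convergence of these operators, convergence of the kernels in measure,
and uniform integrability of the total masses.

The first step is conformal invariance.
The calculation is of the kind used for Liouville correlations in \cite{DKRV}.
For a conformal map $\tau$ of $S^n$ let $J$ be its linear dilation factor, so
that
$$|\tau\xi-\tau\eta|=J(\xi)^{1/2}J(\eta)^{1/2}|\xi-\eta|\ .$$
The functions $J$ that occur are $\sqrt{1-|a|^2}/(1-a\cdot\xi)$ with $|a|<1$.
The action $\tau_ph=J^{n/p}\,h\circ\tau$ preserves $\|h\|_p$.

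\begin{lem}\label{conf}
In Theorem~\ref{thm1}, $N_s(\tau_ph)=N_s(h)$.
In Theorem~\ref{thm2}, the left side of \eqref{multi} is unchanged when each
$h_k$ is replaced by $\tau_{p_k}h_k$.
\end{lem}

\begin{proof}
Put $\phi=\frac12\ln J$ and $\phi_0=\int\phi\,d\xi$.
The field $X\circ\tau$ has covariance $L(\xi,\eta)-\phi(\xi)-\phi(\eta)$.
Let $Y=\int X\circ\tau\,d\xi$ and $X'=X\circ\tau-Y$.
Since $L$ has mean zero in each variable, $X'$ has covariance $L$, and
$$\E Y^2=-2\phi_0\ ,\qquad\E X'(\xi)Y=\phi_0-\phi(\xi)\ .$$
Let $Z'$ denote the chaos of $X'$.
By (A),
$$Z_\gamma(h)=e^{\gamma Y}Z'_\gamma\big(J^{n+\gamma^2/2}\,h\circ\tau\big)\ .$$
Taking the expectation of the logarithm settles the case $s=0$.
In the other cases, raise these identities to the powers $s_k$ and multiply.
This produces the factor $e^{\beta Y}$, and the Cameron-Martin formula gives
$$\E\big[e^{\beta Y}G(X')\big]
=e^{-\beta^2\phi_0}\,\E G\big(X'+\beta(\phi_0-\phi)\big)$$
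for $G\ge0$.
The translation multiplies the $k$th measure by
$e^{\gamma_k\beta\phi_0}J^{-\gamma_k\beta/2}$.
The constant factors cancel, and the resulting power of $J$ is
$n+\gamma_k^2/2-\gamma_k\beta/2=n/p_k$.
The case $m=1$ of this calculation covers every $s\ne0$.
\end{proof}

Let $D$ be an open hemisphere.
Write $\bar\xi$ for the reflection of $\xi$ in $\partial D$, and
$\bar h(\xi)=h(\bar\xi)$.
The polarization $h^D$ equals $\max(h,\bar h)$ on $D$ and $\min(h,\bar h)$
elsewhere.
The next lemma is the main step.

\begin{lem}\label{polar}
Let $n\in\{1,2\}$.

{\rm(i)} Let $F$ be continuous and directionally convex on $[0,\infty)^m$,
with $|F(z)|\le C(1+|z|)^r$ and $r\max\gamma_k^2<2n$.
For bounded $h_k\ge0$,
$$\E F\big(Z_{\gamma_1}(h_1),\ldots,Z_{\gamma_m}(h_m)\big)\le
\E F\big(Z_{\gamma_1}(h_1^D),\ldots,Z_{\gamma_m}(h_m^D)\big)\ .$$

{\rm(ii)} Let $h\ge0$ be finite and measurable, with $Z(h)<\infty$ almost
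surely.
Suppose that $\{h>\bar h\}$ and $\{h<\bar h\}$ both meet $D$ in sets of
positive measure.
Then $\E e^{-tZ(h)}<\E e^{-tZ(h^D)}$ for all small $t>0$.
\end{lem}

\begin{proof}
Assume at first that the functions are bounded and supported in
$T=K\cup\bar K$, where $K\subset D$ is compact.
Project stereographically from a point of $\partial D$, so that $D$ becomes
$\{x_n>0\}\subset\real^n$.
When $n=1$, regard the line as the vertical axis of $\real^2$.
On $D$ write $X(x)=E(x)+O(x)$ and $X(\bar x)=E(x)-O(x)$.
The fields $E$ and $O$ are independent, with covariances
$$\tfrac12\big[L(x,y)+L(x,\bar y)\big]\qquad\text{and}\qquad
\tfrac12\ln\frac{|x-\bar y|}{|x-y|}\ .$$
The second kernel is a multiple of the Dirichlet Green function of the
half-plane.
This is where $n\le2$ is used.

{\em Discretization.}
Let $Q_x$ be the cube of side $\delta$ centered at $x\in\delta\zed^n$, and let
$\Lambda$ be the set of $x$ for which $Q_x$ meets $K$.
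Let $E_x$ be the average of $E$ over $Q_x$.
Let $G$ be the Green function of simple random walk on $\delta\zed^2$, killed
on the horizontal axis.
By reflection,
$$G(x,y)=\mathfrak a\Big(\frac{x-\bar y}\delta\Big)
-\mathfrak a\Big(\frac{x-y}\delta\Big)\ ,$$
where the potential kernel satisfies $\mathfrak a(0)=0$ and
$\mathfrak a(v)=\frac2\pi\ln|v|+\text{const}+O(|v|^{-2})$
\cite[Section~4.4]{Lawler}.
Let $(O_x)_{x\in\Lambda}$ be a centered Gaussian vector, independent of $E$,
with covariance $\frac\pi4G$.
Define a field equal to $E_x+O_x$ on $Q_x$ and to $E_x-O_x$ on $\bar Q_x$.

As kernels on $K\times K$, both discrete covariances equal
$-\frac12\ln\max(|x-y|,\delta)+O(1)$ uniformly in small $\delta$.
Off the diagonal they converge to the covariances of $E$ and $O$.
Hence (C) applies.

The restriction of $G$ to $\Lambda\times\Lambda$ is $(I-P)^{-1}$, where
$P(x,y)\ge0$ is the probability that the killed walk started at $x$ next
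visits $\Lambda$ at $y$.
So the density of $(O_x)$ is proportional to
$$\exp\Big(-\frac2\pi\sum O_x^2+\frac2\pi\sum P(x,y)O_xO_y\Big)\ .$$
Let $\mathcal G$ be the $\sigma$-field generated by all $E_x$ and $|O_x|$.
Given $\mathcal G$, the signs $\ep_x$ of the $O_x$ have a law of the type in
Lemma~\ref{signs}.

{\em Proof of\/ {\rm(i)}.}
Put $g=(h+\bar h)/2$ on $S^n$ and $d=(h-\bar h)/2$ on $D$, and write
$v_x=\int_{Q_x}v\,d\xi$ for a function $v$.
The discrete field has the same variance on $Q_x$ and $\bar Q_x$.
Therefore, with positive $\mathcal G$-measurable weights $A_x$,
\begin{gather*}
Z_{\gamma,\delta}(h)=M+\Delta(d)\ ,\qquad
Z_{\gamma,\delta}(h^D)=M+\Delta(|d|)\ ,\\
M=Z_{\gamma,\delta}(g)=\sum_xA_x\,g_x\cosh(\gamma|O_x|)\ ,\\
\Delta(v)=Z_{\gamma,\delta}(v)-Z_{\gamma,\delta}(\bar v)
=\sum_x\ep_xA_x\,v_x\sinh(\gamma|O_x|)\ .
\end{gather*}
In the last line $v$ is supported in $D$.
The quantity $M$ is $\mathcal G$-measurable, and $|d_x|\le|d|_x\le g_x$.
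In particular every choice of signs gives a value in $[0,2M]$.
Make this decomposition for each pair $(\gamma_k,h_k)$ and apply
Lemma~\ref{signs} conditionally on $\mathcal G$.
This proves (i) for the discrete field.
Let $\delta\to0$, using (C) with an exponent slightly larger than
$\max(r,1)$ for uniform integrability.
Then let $K$ increase to $D$, using (B) and dominated convergence.

{\em Proof of\/ {\rm(ii)}.}
Return to the discrete field.
The function
$$F(z)=e^{-tz}-\tfrac12t^2e^{-2tM}(z-M)^2$$
is convex on $[0,2M]$, and
$\Delta(|d|)^2-\Delta(d)^2=4\Delta(d_+)\Delta(d_-)$.
If $0\le u\le d_+$ and $0\le w\le d_-$, the last assertion of
Lemma~\ref{signs} gives
$$\E[\Delta(d_+)\Delta(d_-)\mid\mathcal G]\ge
\E[\Delta(u)\Delta(w)\mid\mathcal G]\ .$$
The first assertion of that lemma, applied to $F$, now yields
\begin{equation}\label{gain}
\E e^{-tZ(h^D)}-\E e^{-tZ(h)}\ge
2t^2\,\E\big[e^{-2tM}\Delta(u)\Delta(w)\big]
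\end{equation}
for the discrete field.
Since $|\Delta(u)|,|\Delta(w)|\le M$, all the integrands are bounded.
So \eqref{gain} passes to the limit $\delta\to0$, where $M=Z(g)$ and
$\Delta(v)=Z(v)-Z(\bar v)$.

Now let $h$ be as in (ii).
For some $c>0$ there are disjoint compact sets $B_+,B_-\subset D$ of positive
measure such that $\pm d\ge c$ and $h,\bar h\le1/c$ on $B_\pm$.
Take $u=c{\bf 1}_{B_+}$ and $w=c{\bf 1}_{B_-}$.
By (A), $\Delta(u)\Delta(w)$ is integrable, and
$$\E\Delta(u)\Delta(w)=2\iint u(\xi)w(\eta)
\big[e^{\gamma^2L(\xi,\eta)}-e^{\gamma^2L(\xi,\bar\eta)}\big]\,d\xi\,d\eta>0\ .$$
Apply \eqref{gain} to $\min(h,j){\bf 1}_{K_j\cup\bar K_j}$, where the compact
sets $K_j$ contain $B_+\cup B_-$ and increase to $D$.
By dominated convergence, \eqref{gain} holds for $h$ itself.
Since $Z(\bar h)$ has the same law as $Z(h)$, $M$ is finite almost surely.
Hence the expectation on the right of \eqref{gain} has a positive limit as
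$t\to0$.
\end{proof}

The passage from reflections to the sharp bound is the following version of
the argument in \cite{CL90}.
It holds in every dimension and allows exponents below one.

\begin{lem}\label{compete}
Let $0<p_k<\infty$.
Let $\F$ be a real functional on $m$-tuples of functions on $S^n$ that are
bounded above and below by positive constants.
Assume that
\begin{itemize}
\item[(1)] $\F$ is invariant under $(h_k)\mapsto(\tau_{p_k}h_k)$ for every
conformal map $\tau$;
\item[(2)] $\F$ does not decrease under $(h_k)\mapsto(h_k^D)$ for some
hemisphere $D$;
\item[(3)] $\F$ is continuous along almost everywhere convergent sequences
with common positive upper and lower bounds.
\end{itemize}
Then $\F(h_1,\ldots,h_m)\le\F(\|h_1\|_{p_1},\ldots,\|h_m\|_{p_m})$.
\end{lem}

\begin{proof}
Choose a pole for stereographic projection, and let $f_k^2\,dx$, with
$f_k\ge0$, be the image on $\real^n$ of the measure $h_k^{p_k}d\xi$.
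The constant function $1$ corresponds to $f_0=c(1+|x|^2)^{-n/2}$.
A half-space $H$ corresponds to a cap $\tau D$, and reflection in $\partial H$
is conjugate by $\tau$ to reflection in $\partial D$.
Hence polarizing $f_k$ in $H$ amounts to applying $\tau_{p_k}$, polarizing in
$D$, and applying the inverse of $\tau_{p_k}$.
By (1) and (2), this does not decrease $\F$.

There is a sequence of half-spaces containing the origin whose iterated
polarizations converge in $L^2$ to the symmetric decreasing rearrangement
$f^*$, for every non-negative $f\in L^2$ \cite{VS}.
These polarizations preserve order and fix $f_0$, so they preserve the upper
and lower bounds on the $h_k$.
By (3), replacing all $f_k$ by $f_k^*$ does not decrease $\F$.

Consider the tuples $(g_k)$ that obey the same bounds as $(h_k)$, have the
same norms, and satisfy $\F(g_1,\ldots,g_m)\ge\F(h_1,\ldots,h_m)$.
This class is closed under almost everywhere convergence, and under
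rearrangement with respect to any pole.
Maximize over it the quantity
$$I=\sum_k\int_{S^n}g_k^{p_k/2}\,d\xi=\sum_k\int_{\real^n}f_kf_0\,dx\ ,$$
where $f_k$ now corresponds to $g_k$.
Rearrangement does not decrease $I$.
So a maximizing sequence can be taken symmetric decreasing for one fixed pole,
and Helly's theorem provides a maximizer.

For this maximizer and any pole, $\int f_k^*f_0=\int f_kf_0$ for each $k$.
Since $f_0$ is strictly decreasing, $f_k=f_k^*$ \cite[Theorem~3.4]{LL}.
Thus $g_k$ is invariant under every orthogonal map that fixes a point of
$S^n$.
These maps generate $O(n+1)$, so $g_k$ is the constant $\|h_k\|_{p_k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Use the representations
\begin{equation}\label{rep}
\begin{aligned}
z^s&=s(s-1)\int_0^\infty(z-t)_+\,t^{s-2}\,dt&&(s>1)\ ,\\
z^s&=\frac s{\Gamma(1-s)}\int_0^\infty(1-e^{-tz})\,t^{-s-1}\,dt&&(0<s<1)\ ,\\
\ln z&=\int_0^\infty(e^{-t}-e^{-tz})\,t^{-1}\,dt\ ,\\
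z^s&=\frac1{\Gamma(-s)}\int_0^\infty e^{-tz}\,t^{-s-1}\,dt&&(s<0)\ .
\end{aligned}
\end{equation}
By Lemma~\ref{polar}(i) and monotone convergence, every measurable $h\ge0$
satisfies
\begin{equation}\label{order}
\E(Z(h)-t)_+\le\E(Z(h^D)-t)_+\ ,\qquad
\E e^{-tZ(h)}\le\E e^{-tZ(h^D)}
\end{equation}
for all $t>0$.
Hence $\F=(s-1)N_s$ does not decrease under polarization.
It is conformally invariant by Lemma~\ref{conf}.
If $h_j\to h$ almost everywhere with $c\le h_j\le C$, then
$\E|Z(h_j)-Z(h)|\to0$ and $cZ(1)\le Z(h_j)\le CZ(1)$.
So $\F(h_j)\to\F(h)$ by (B) and dominated convergence.
Lemma~\ref{compete} now gives \eqref{main1} and \eqref{main2} for functions
bounded above and below.

For general $h$, apply this to $\min(h,j)+c$, let $c\downarrow0$, and then let
$j\uparrow\infty$.
Both limits are monotone, and (B) justifies the first.
When $s=0$, the first limit also shows that the negative part of $\ln Z(h)$ is
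integrable, so that $N_0(h)$ is well defined.
By Lemma~\ref{conf} the functions \eqref{extremal} give equality.

Conversely, let $h$ give equality.
By Hersch's lemma \cite{Hersch}, a conformal map moves the center of mass of
any absolutely continuous measure to the origin.
Using Lemma~\ref{conf}, we may therefore assume
\begin{equation}\label{center}
\int_{S^n}\xi\,h(\xi)^p\,d\xi=0\ .
\end{equation}
Since $N_s(h)<\infty$, the event $\{Z(h)<\infty\}$ has positive probability.
By (A) it is unaffected by removing finitely many terms from the expansion of
$X$ in spherical harmonics.
The terms are independent, so the event has probability one.

Let $D=\{\xi\cdot e>0\}$ for a unit vector $e$.
Because $\|h^D\|_p=\|h\|_p$, the inequality just proved and the monotonicity
of $\F$ give $N_s(h^D)=N_s(h)$.
By \eqref{rep}, the relevant inequality in \eqref{order} is an equality for
almost every $t$, and by continuity for every $t$.
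Hence $Z(h)$ and $Z(h^D)$ have the same law.
By Lemma~\ref{polar}(ii), $h-\bar h$ has one sign almost everywhere on $D$.
But \eqref{center} says that
$$\int_D(\xi\cdot e)\,(h^p-\bar h^p)\,d\xi=0\ ,$$
so $h=\bar h$ almost everywhere.
As $e$ is arbitrary, $h$ is constant.
Undoing the conformal map gives \eqref{extremal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
In both cases $0<p_k<\infty$, and $C$ is finite by (B) and H\"older's
inequality.
Let $\F$ be the left side of \eqref{multi}.
If every $s_k\ge1$, the function $\prod z_k^{s_k}$ has non-negative second
partial derivatives in the open orthant, and Lemma~\ref{polar}(i) applies with
$r=\sum s_k$.
If every $s_k<0$, the last line of \eqref{rep} writes this function as a
positive mixture of the functions $\exp(-\sum t_kz_k)$, and
Lemma~\ref{polar}(i) applies to each of them.
So $\F$ does not decrease under polarization.
Lemma~\ref{conf} gives invariance, and dominated convergence gives
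continuity.
Apply Lemma~\ref{compete} to the functions $\min(h_k,j)+c$ and take the same
two limits as before.
The stated functions give equality by Lemma~\ref{conf}.
\end{proof}

Since the order is now a continuous parameter, the inequality has limiting
forms.
The first arises at $s=1$, where it becomes an identity.

\begin{cor}[entropy inequality]
For a bounded probability density $h$ on $S^n$, $n\in\{1,2\}$,
$$\E\big[Z(h)\ln Z(h)\big]\le\E\big[Z(1)\ln Z(1)\big]
+\frac{\gamma^2}{2n}\int_{S^n}h\ln h\,d\xi\ .$$
Equality holds when $h$ is the Jacobian of a conformal map.
\end{cor}

\begin{proof}
Both sides of \eqref{main1} equal $1$ at $s=1$.
Compare their right derivatives there, which exist by (B).
For the last assertion, differentiate the identity $N_s(J^{n/p})=C_s$ at
$s=1$.
\end{proof}

The term of order $\gamma^2$ here corresponds to the logarithmic
Hardy-Littlewood-Sobolev inequality of Beckner \cite{B93} and Carlen and Loss
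\cite{CL92}.

The second limit is the critical coupling.
On the circle, the measures $\Gamma(1-\gamma^2/2)Z_\gamma$ converge as
$\gamma\uparrow\sqrt2$ to a multiple $Z_c$ of the critical chaos
(see \cite{APS}, \cite{Remy}).

\begin{cor}[critical chaos]
For positive continuous $h$ on $S^1$ and $s<1$, $s\ne0$,
$$\big[\E Z_c(h)^s\big]^{1/s}\ge\Gamma(1-s)^{1/s}\,\|h\|_{1/(2-s)}\ .$$
For continuous $\phi$,
$$\E\ln Z_c(e^{2\phi})\ge-\Gamma'(1)+2\ln\int_{S^1}e^\phi\,d\xi\ .$$
Equality holds when $h^{1/(2-s)}$, respectively $e^\phi$, is a multiple of a
Poisson kernel.
\end{cor}

\begin{proof}
Multiply \eqref{main2} by $\Gamma(1-\gamma^2/2)$ and let
$\gamma\uparrow\sqrt2$, so that $1/p\to2-s$.
By \eqref{FB}, the renormalized total mass has $r$th moment
$\Gamma(1-r\gamma^2/2)$, which stays bounded for every $r<1$.
This gives the uniform integrability needed to pass to the limit.
For fixed $A$ and $a$ the extremals \eqref{extremal} converge uniformly, so
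equality passes to the limit as well.
\end{proof}

The argument does not depend on Gaussian structure.
Let $(\omega_x)$ be the spins of the critical Ising model on $\delta\zed^2$.
For $f\in C_c^\infty(\real^2)$, the sums
$$\Phi_\delta(f)=\delta^{15/8}\sum_xf(x)\,\omega_x$$
converge in law, together with their moments, to the magnetization field
$\Phi(f)$.
Its law is determined by its moments.
The odd moments vanish, and with a fixed constant $c>0$,
\begin{equation}\label{ising}
\E\Phi(f)^{2k}=c^{k}\int\prod_{i=1}^{2k}f(x_i)
\Bigg[2^{-k}\sum_{\substack{\mu\in\{\pm1\}^{2k}\\ \sum\mu_i=0}}\
\prod_{i<j}|x_i-x_j|^{\mu_i\mu_j/2}\Bigg]^{1/2}dx\ .
\end{equation}
These results are due to Camia, Garban and Newman \cite{CGN}, Chelkak, Hongler
and Izyurov \cite{CHI}, and Dub\'edat \cite{Dubedat}.

For $k=1$ the kernel is $c|x_1-x_2|^{-1/4}$.
By the Hardy-Littlewood-Sobolev inequality, $\Phi$ extends to a bounded linear
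map from $L^{16/15}(\real^2)$ to square-integrable random variables.
For $f$ supported in a fixed ball one has
$\E\Phi_\delta(f)^2\le C\|f\|_\infty^2$ uniformly in $\delta\le1$ \cite{CGN}.
Hence the convergence in law holds for all $f\in C_c(\real^2)$.

\begin{thm}[Ising magnetization]\label{thm3}
For real $f\in L^{16/15}(\real^2)$ and every convex $F:\real\to\real$,
\begin{equation}\label{isingmain}
\E F\big(\Phi(f)\big)\le\E F\big(\|f\|_{16/15}\,\Phi(f_*)\big)\ ,\qquad
f_*(x)=\frac{\pi^{-15/16}}{(1+|x|^2)^{15/8}}\ .
\end{equation}
If $F$ is strictly convex and the right side is finite, equality holds if and
only if $f(x)=A(b^2+|x-x_0|^2)^{-15/8}$ with $A\in\real$, $b>0$ and
$x_0\in\real^2$.
\end{thm}

\begin{proof}
Every convex function is an increasing limit of Lipschitz convex functions,
so for the inequality we may assume that $F$ is Lipschitz.
Then $\F(f)=\E F(\Phi(f))$ is continuous on $L^{16/15}$, and it is the limit of
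$\E F(\Phi_\delta(f))$ for $f\in C_c$.
The lattice inequalities below are proved in a large box centered at the
origin with free boundary conditions.
They pass to the full lattice as the box grows.

Lemma~\ref{signs} gives $\E F(\Phi_\delta(f))\le\E F(\Phi_\delta(|f|))$.
Hence $\F(f)\le\F(|f|)$, and we may assume $f\ge0$.

Let $D$ be the upper half-plane.
For lattice points $x\in D$ put
$$t_x=\tfrac12(\omega_x+\omega_{\bar x})\ ,\qquad
\ep_x=\tfrac12(\omega_x-\omega_{\bar x})\ .$$
An edge $xy$ in $D$ and its mirror image contribute
$$\omega_x\omega_y+\omega_{\bar x}\omega_{\bar y}=2t_xt_y+2\ep_x\ep_y$$
to the interaction.
An edge from $x\in D$ to a point $y$ of the axis and its mirror image
contribute $2t_x\omega_y$.
Condition on all $t_x$ and on the spins on the axis.
Then $\ep_x=0$ where $t_x\ne0$, and the remaining $\ep_x$ are signs with a law
of the type in Lemma~\ref{signs}.
Moreover
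$$\sum_xf(x)\omega_x=\sum_{\text{axis}}f(y)\omega_y
+\sum_{x\in D}\big[f(x)+f(\bar x)\big]t_x
+\sum_{x\in D}\big[f(x)-f(\bar x)\big]\ep_x\ .$$
Polarization leaves the first two sums unchanged, and replaces the
coefficients in the third by their absolute values.
By Lemma~\ref{signs}, $\F(f)\le\F(f^D)$ for $f\in C_c$, and by density for all
$f\in L^{16/15}$.

Let $\tau$ be a M\"obius map.
Since $\sum_{j\ne i}\mu_i\mu_j=-1$, applying $\tau$ to all points multiplies
the kernel in \eqref{ising} by $\prod|\tau'(x_i)|^{-1/8}$.
So $\Phi(|\tau'|^{15/8}f\circ\tau)$ and $\Phi(f)$ have the same law when
$f\in C_c^\infty$ vanishes near $\tau(\infty)$, and by density for all $f$.

Write $f=hf_*$ and regard $h$ as a function on $S^2$.
Then $\|h\|_{16/15}=\|f\|_{16/15}$, and the preceding paragraphs verify the
hypotheses of Lemma~\ref{compete} with $p=16/15$.
This proves \eqref{isingmain} when $h$ is bounded above and below by positive
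constants, and by density in general.

Suppose that equality holds with $F$ strictly convex and both sides finite.
Put $U=\Phi(f)$ and $V=\|f\|_{16/15}\Phi(f_*)$.
Both have mean zero, so
$$0=\E F(V)-\E F(U)=\int_\real\big[\E(V-t)_+-\E(U-t)_+\big]\,F''(dt)\ .$$
The integrand is continuous and non-negative, and the measure $F''$ charges
every open interval.
Hence $U$ and $V$ have the same law, and in particular the same variance.
By \eqref{ising} with $k=1$, $f$ gives equality in the sharp
Hardy-Littlewood-Sobolev inequality for the kernel $|x-y|^{-1/4}$.
Lieb's classification \cite{Lieb} gives the stated form.
Conversely, these functions give equality by M\"obius invariance and the
symmetry $\Phi\to-\Phi$.
\end{proof}

\begin{rem}
The choice $F(z)=z^2$ returns Lieb's inequality.
The choice $F(z)=z^{2k}$ gives the sharp bound for each of the multilinear
forms \eqref{ising}, whose kernels for $k\ge2$ are not products of Riesz
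kernels.
The choice $F(z)=e^z$ identifies the magnetic fields of given $L^{16/15}$ norm
that maximize the partition function.
\end{rem}

The proof of \eqref{isingmain} used planarity only through the existence and
symmetry of the scaling limit.
It therefore has the following general form.

\begin{thm}[conformal ferromagnets]\label{thm4}
Let $n\ge2$ and $1<p<\infty$.
Let $\Phi$ be a bounded linear map from real $L^p(\real^n)$ to integrable
random variables, such that $\Phi(|\tau'|^{n/p}f\circ\tau)$ has the law of
$\Phi(f)$ for every M\"obius map $\tau$.
Suppose that for $f\in C_c$, $\Phi(f)$ is the limit in law of a uniformly
integrable family $c_\delta\sum f(x)\omega_x$.
Here $\omega$ is a nearest-neighbor Ising ferromagnet on $\delta\zed^n$ with
zero field, in the infinite-volume state with free boundary conditions.
Then for every convex $F$, the maximum of $\E F(\Phi(f))$ over $\|f\|_p=1$ is
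attained at a multiple of $(1+|x|^2)^{-n/p}$.
\end{thm}

\begin{proof}
The two lattice inequalities in the proof of Theorem~\ref{thm3} hold in any
dimension, with the axis replaced by a coordinate hyperplane.
For Lipschitz $F$, the hypotheses supply the passage to the limit and
conditions (1) and (3) of Lemma~\ref{compete}.
Conclude by that lemma, density, and monotone approximation of $F$.
\end{proof}

\begin{rem}
Theorem~\ref{thm1} is not proved here for $n\ge3$, where it is known for
integer $s\ge2$ by \cite{B95}.
Lemmas~\ref{conf} and \ref{compete} hold in all dimensions.
What is missing is Lemma~\ref{polar}, since the proof identifies the odd part
of the logarithmic kernel with the Green function of a half-plane.
\end{rem}

\end{document}
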